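\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Local maxima of the likelihood for mixtures of independence models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum likelihood degree of the mixture of two independence models grows at least exponentially with the size of the table. It serves as a bound for the number of local maxima of the likelihood function. We show that for data which come from the model the true number is one. This holds for exact data, and it persists under an entrywise relative error that does not depend on the size of the table. For a well-conditioned $n\times n$ table, already $n^{1+o(1)}$ samples leave only one stationary point that fits noticeably better than independence. We deduce that, for a general table in the model and a large sample, the EM algorithm reaches the global maximum from almost every starting point. Two classes are the limit of this phenomenon: for each $r\ge3$, exact data from a mixture of $r$ independence models can have exponentially many local maxima.
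\end{abstract}

\maketitle

\section{Introduction}

The likelihood function of a model with a hidden variable is usually not concave, and a local method such as the EM algorithm carries no guarantee of finding its global maximum. Algebraic statistics responds by counting all complex critical points. Their number for general data is the maximum likelihood degree (ML degree) \cite{CHKS,HKS}, and it bounds the number of nondegenerate interior local maxima.

For the mixture of two independence models, Rodriguez and Wang \cite{RW} determined the ML degree, proving a conjecture from \cite{HRS}. It is $2^{n+1}-6$ for $3\times n$ tables and about $2\cdot10^{40}$ for $20\times 20$ tables. Numbers of this size put the computation of all critical points out of reach, and they leave the motivating question open. How many local maxima does a statistician actually face, and does EM find the right one? We answer this question for data generated by the model.

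\subsection{Statistical preliminaries and results}
A \emph{table} is a nonnegative $m\times n$ matrix whose entries sum to one. The mixture of $r$ independence models $\M^r_{mn}$ consists of the convex combinations of $r$ tables of rank one. The model $\M_{mn}:=\M_{mn}^2$ is the set of all tables of rank at most two \cite{CR}.

The data are a table $U=(u_{ij})$ of relative frequencies, whose margins $u_{i+}$ and $u_{+j}$ we assume positive. The log-likelihood is
\[
\ell_U(P)=\sum_{i,j}u_{ij}\log p_{ij}.
\]
Its global maximizers on the model are the maximum likelihood estimates (mle). Local maxima are taken among the tables of the model with $\ell_U>-\infty$. Thus boundary points count, while different parameters for the same table are not distinguished. The \emph{gain} of $P$ is $\ell_U(P)-\ell_U(U^0)$, where $U^0=(u_{i+}u_{+j})$ is the mle of the independence model.

Call $P^*\in\M_{mn}$ \emph{$\alpha$-regular} if its margins are positive and
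\[
\alpha\le\frac{p^*_{ij}}{p^*_{i+}p^*_{+j}}\le\frac1\alpha\quad\text{for all }i,j,
\qquad
\sum_{i,j}\frac{(p^*_{ij}-p^*_{i+}p^*_{+j})^2}{p^*_{i+}p^*_{+j}}\ge\alpha .
\]
Every positive table of rank two is $\alpha$-regular for some $\alpha>0$. Stationary points are defined in Subsection~\ref{ss:stat}. They include all local maxima and all positive solutions of the likelihood equations.

\begin{thm}[Main Result]\label{thm:main}
Consider $\ell_U$ on $\M_{mn}$.
\begin{enumerate}
\item If $U\in\M_{mn}$, then $U$ is the only local maximum.
\item For every $\alpha>0$ there is $\eps>0$, independent of $m$ and $n$, with the following property. If $P^*$ is $\alpha$-regular and $|u_{ij}/p^*_{ij}-1|\le\eps$ for all $i,j$, then there is exactly one local maximum.
\item There is an absolute constant $\omega>0$, and for every $\alpha>0$ a constant $C$, with the following property. Let $P^*$ be $\alpha$-regular with smallest margin $\mu$, and let $U$ record $N$ independent samples from $P^*$. Suppose that
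\[
d:=N\mu\ \ge\ \exp\bigl(C\sqrt{\log(1/\mu)}\bigr).
\]
Then, with probability at least $1-e^{-\sqrt d}$, the mle is unique and is the only stationary point with gain at least $d^{-\omega}$.
\end{enumerate}
\end{thm}

Part (2) describes an open set of data, so it applies to data having the full ML degree of complex critical points. By Chernoff's bound, a sample satisfies its hypothesis with high probability once every cell has expected count at least a large constant times $\log(mn)$. Part (3) reaches much further. For an $n\times n$ table with comparable margins it needs only $N=n^{1+o(1)}$ samples. In this range almost all cells are empty, and the exponent cannot be lowered, since $n$ samples are needed to see every row. There is no penalty term, and the likelihood is maximized over the whole model.

Our second result concerns the EM algorithm for $\M_{mn}$, recalled in Section~\ref{s:EM}. Starting parameters are always strictly positive.

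\begin{thm}\label{thm:EM}
\begin{enumerate}
\item For any data and any start, the tables produced by EM converge to a stationary point. In particular, on the event in Theorem~\ref{thm:main}(3), EM converges to the mle from every start with gain at least $d^{-\omega}$.
\item Let $P^*$ be a positive table of rank two. Assume that no row is proportional to the vector of column sums, and no column to the vector of row sums. Then the following holds for Lebesgue almost every start. For $U=P^*$, EM converges to $P^*$. For the first $N$ terms of an i.i.d.\ sequence from $P^*$, almost surely EM converges to the mle for all large $N$.
\end{enumerate}
\end{thm}

Our third result shows that one more class changes the picture completely.

\begin{thm}\label{thm:three}
Let $3\le r\le q+1$. There is a positive table $U\in\M^r_{2q,2q}$ of rank $r$ such that $\ell_U$ has at least $2^{q-1}$ local maxima on $\M^r_{2q,2q}$. The same bound holds on the set of all tables of rank at most $r$, and for all data close enough to $U$.
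\end{thm}

Some hypothesis on the data is needed even for two classes, since the Swiss francs table has several global maxima \cite{FHRZ,ZJG}. Earlier work on these models describes their boundary and the fixed points of EM \cite{KRS,A+}, and solves small cases numerically \cite{HRS}. Zhang, Poupart and Trimponias \cite{ZPT} study how EM for two Bernoulli components escapes from the region where one class is nearly absent. We know of no earlier result that excludes non-global local maxima on $\M_{mn}$ for tables of arbitrary size.

The closest analogues concern Gaussian mixtures, where Srebro \cite{Srebro} asked whether exact data can produce non-global local maxima. For two equally weighted components EM converges globally \cite{DTZ,XHM}, while for three components bad local maxima exist \cite{JZBWJ}. Our theorems establish this dichotomy for two-way tables, with unknown mixing weights and with the number of states allowed to grow.

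Maximizing $\ell_U$ is the same as nonnegative matrix factorization with Kullback--Leibler loss. For other losses, absence of spurious local optima is known in regularized matrix completion \cite{GLM} and in nonnegative rank-one problems \cite{FS}. Nonnegativity can also create spurious optima \cite{Zhang}, and rank-two nonnegative approximation of arbitrary data in the Frobenius norm is NP-hard \cite{Vandaele}.

We close the introduction by fixing notation and proving Theorem~\ref{thm:main}(1), whose proof is the model for the rest.

\subsection{Defining stationary points}\label{ss:stat}
Let $\E$ denote expectation over $(i,j)$ with respect to $U^0$. We write $\E_j$ for the average over $j$ with $i$ fixed, and $\E_i$ for the average over $i$. The norms $\|\cdot\|_p$, and the measure $|S|$ of a set of rows or columns, refer to the margins of $U$. The letters $x,\xi,a$ denote functions of $i$, and $y,\eta,b$ denote functions of $j$. Products are entrywise.

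Until Section~\ref{s:three} we identify a table $P$ with its density $p_{ij}/(u_{i+}u_{+j})$, and we write $f$ for the density of $U$. Then $U^0=1$ and $\E_if=\E_jf=1$, and the gain is
\[
L(P)=\E[f\log P].
\]
If $P\in\M_{mn}$ has the same margins as $U$, then as an operator it fixes the constants and preserves their orthogonal complement. Hence
\begin{equation}\label{eq:xy}
P=1+xy,\qquad \E x=\E y=0 .
\end{equation}
The pair $(x,y)$ may be replaced by $(tx,y/t)$. If $P=1$ we take $x=y=0$. Since $\E_j|P-1|\le2$ and $\E_i|P-1|\le2$, we have
\begin{equation}\label{eq:apriori}
\|x\|_\infty\|y\|_1\le2,\qquad \|x\|_1\|y\|_\infty\le2,\qquad \|x\|_2\|y\|_2\le 2 .
\end{equation}

\begin{defn}
A table $P$ of the form \eqref{eq:xy} is a \emph{stationary point} if there is a matrix $Q\ge0$ with
\begin{equation}\label{eq:stat}
PQ=f,\qquad \E_jQ=\E_iQ=1,\qquad \E_j[Qy]=\E_i[Qx]=0 .
\end{equation}
\end{defn}

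The table $P=1$ is stationary, with $Q=f$. If $P$ is positive of rank two, then \eqref{eq:stat} is a form of the likelihood equations. In that case $Q=f/P$ is the critical point of complementary rank given by maximum likelihood duality \cite{HRS,DR}. At the zeros of $P$, the entries of $Q$ are Lagrange multipliers.

\begin{example}
The Swiss francs table is the $4\times4$ table with $f=8/5$ on the diagonal and $f=4/5$ elsewhere. Take $x=(1,1,-1,-1)$ and $y=x/5$. The first row of $Q$ is $(4/3,\,2/3,\,1,\,1)$, and \eqref{eq:stat} holds. This point and its two images under permutation of the states are global maxima \cite{ZJG}.
\end{example}

\begin{lemma}\label{lem:kkt}
A local maximum of $L$ on $\M_{mn}$ is a stationary point. It is also a local maximum of $\Lambda(P)=\E[f\log P-P]$ on the cone of nonnegative matrices of rank at most two.
\end{lemma}

\begin{proof}
The second claim follows from $\Lambda(tP)=L(P)+\log t-t$. Rescaling one row or column at a time then shows that $P$ has the margins of $U$, so it has the form \eqref{eq:xy}.

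Now $(1,1,x,y)$ is a local maximum of $\Lambda(ab+x'y')$ subject to $ab+x'y'\ge0$. Increasing $a$ makes all constraints strict to first order, so the Karush--Kuhn--Tucker theorem applies. It gives multipliers $\nu\ge0$ supported on the zeros of $P$. Put $Q=f/P+\nu$, where $f/P$ means $0$ at the zeros of $f$. The derivatives with respect to $a,b,x',y'$ give \eqref{eq:stat}.
\end{proof}

\subsection{Using the complementary table}
Multiplying $f=Q+Qxy$ by $y$ and averaging over $j$ gives
\begin{equation}\label{eq:row}
x_i\kappa_i=\E_j[fy],\qquad\text{where }\kappa_i:=\E_j[Qy^2]\ge0 .
\end{equation}
We also have
\begin{equation}\label{eq:chi}
\chi_i^2:=\E_j[P(Q-1)^2]=\E_j[Qf]-1 .
\end{equation}
For exact data, the first identity forces $x$ to have the correct signs. The second then turns one of the likelihood equations into a sum of squares.

\begin{prop}\label{prop:exact}
If $U\in\M_{mn}$, then $U$ is the only local maximum. If moreover $U$ is positive, then the only stationary points are $U$ and $U^0$.
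\end{prop}

\begin{proof}
Write $f=1+\xi\eta$ as in \eqref{eq:xy}. Let $P$ be stationary and put $Y=\E[\eta y]$. Then \eqref{eq:row} reads $x_i\kappa_i=\xi_iY$.

Suppose $Y\ne0$. Every $\kappa_i$ is positive. This is clear if $\xi_i\neq0$, and if $\xi_i=0$ then row $i$ of $f$, and hence of $Q$, is positive. So $x=w\xi$, where $w=Y/\kappa$ has constant sign. By \eqref{eq:stat} and \eqref{eq:chi},
\[
0=\E[Qx\eta]=\E[wQ(f-1)]=\E[w\chi^2].
\]
Thus $P(Q-1)=0$, that is, $P=f$.

Suppose $Y=0$, and let $S$ and $T$ be the supports of $x$ and $y$. Then $Q$, and hence $f$, vanishes on $S\times T$. If $f$ is positive, this forces $P=1$. It remains to see that $P$ is not a local maximum unless $P=f$. If $P=1\ne f$, then $L$ increases along the segment from $1$ to $f$, which lies in the model. If $P\neq1$, put
\[
x'=(1-\delta)x+\delta^2\one_S,\qquad y'=y-\delta^2\one_T .
\]
For small $\delta>0$ the matrix $1+x'y'$ is positive on $S\times T$ and equals $P$ elsewhere. Its total mass is $1-\delta^4|S||T|$, so it has a larger value of $\Lambda$.
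\end{proof}

This proves Theorem~\ref{thm:main}(1).

\section{Regular tables, sampling, and entrywise products}

A sparse sample is far from $P^*$ in almost every cell. This section isolates two weaker senses in which it is close. We view a matrix $\Delta$ as the operator $(\Delta y)_i=\E_j[\Delta y]$.

\begin{defn}\label{def:close}
The data are \emph{$(\alpha,\eps)$-close to the model} if $f=f^*+\Delta$, where $f^*=1+\xi\eta$ with $\E\xi=\E\eta=0$ and $\|\xi\|_\infty=\|\eta\|_\infty$, and the following conditions hold.
\begin{itemize}
\item[(H0)] $\alpha\le f^*\le1/\alpha$ and $\E\xi^2\,\E\eta^2\ge\alpha$.
\item[(H1)] $|\E[\Delta ab]|\le\eps\|a\|_2\|b\|_2$ for all $a,b$.
\item[(H2)] $|\E_j[\Delta\varphi(\eta)]|\le\eps$ and $|\E_i[\Delta\varphi(\xi)]|\le\eps$ in every row and column, for every $1$-Lipschitz function $\varphi:\R\to\R$.
\end{itemize}
\end{defn}

In this section and the next, $A\lesssim B$ and $A=O(B)$ refer to constants depending only on $\alpha$, and $\eps$ is sufficiently small in terms of $\alpha$. Condition (H0) gives
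\[
\|\xi\|_\infty,\ \|\eta\|_\infty\le\alpha^{-1/2},\qquad \|\xi\|_2,\ \|\eta\|_2\ge\alpha .
\]

\begin{lemma}\label{lem:sample}
Let $P^*$ be $\alpha$-regular with smallest margin $\mu$.
\begin{enumerate}
\item If $|u_{ij}/p^*_{ij}-1|\le\delta$ for all $i,j$, with $\delta$ small, then the data are $(\alpha/2,O(\delta))$-close to the model, and $|\Delta|\lesssim\delta$ entrywise.
\item Let $U$ record $N$ samples, and suppose that $d=N\mu$ is large and $d\ge\log^2(1/\mu)$. With probability at least $1-e^{-\sqrt d}$, the data are $(\alpha/2,O(d^{-1/4}))$-close to the model, and all margins of $U$ are at least $\mu/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p^*_{ij}=p^*_{i+}p^*_{+j}(1+\xi^\circ_i\eta^\circ_j)$, with $\xi^\circ,\eta^\circ$ centered for the margins of $P^*$ and of equal maximum norm. Suppose that the margins of $U$ and $P^*$ agree up to relative error $\delta$. Recenter $\xi^\circ,\eta^\circ$ for the margins of $U$, and rescale them to equal maximum norm. The resulting $\xi,\eta$ satisfy (H0) with $\alpha/2$, and
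\begin{equation}\label{eq:recenter}
f^*_{ij}\,u_{i+}u_{+j}=p^*_{ij}\,(1+O(\delta)).
\end{equation}
Part (1) follows.

For (2), take $\delta=C'd^{-1/4}$ with $C'$ large, and note that $m,n\le1/\mu$. We use three standard tail bounds.

First, by Chernoff's bound, each margin has relative error at most $\delta$, except with probability $2e^{-\delta^2d/3}$.

Second, the matrix with entries $(u_{ij}-p^*_{ij})/(p^*_{i+}p^*_{+j})^{1/2}$ is an average of $N$ independent centered matrices $Z$ with $\|Z\|\le2/\mu$. The expectations of $ZZ^T$ and $Z^TZ$ have norm at most $1/(\alpha\mu)$. By the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}, the average has spectral norm at most $\delta$, except with probability $(m+n)e^{-c\delta^2d}$, where $c\gtrsim1$. Together with \eqref{eq:recenter}, this gives (H1).

Third, condition on the number of samples in row $i$, assuming that it is at least $d/2$. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart}, the empirical distribution function of $\eta^\circ_j$ in this row is uniformly within $\delta$ of the true one, except with probability $2e^{-\delta^2d}$. Now $\E_j[f\varphi(\eta)]$ is the empirical mean of $\varphi(\eta_j)$ in the row, and $\eta$ is a bounded affine function of $\eta^\circ$. Together with \eqref{eq:recenter}, this gives (H2) for the row. Columns are treated in the same way.

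The total failure probability is $O(\mu^{-1}e^{-c\delta^2d})$, which is at most $e^{-\sqrt d}$ for large $C'$.
\end{proof}

Stationary points depend on the noise $\Delta$, so we need estimates that are uniform in $x$ and $y$.

\begin{lemma}\label{lem:schur}
Assume \textup{(H1)}. Let $M\ge1$, let $|x|,|y|\le M$, and let $\varphi$ be a $C^2$ function on $[-2M,2M]^2$. Then
\[
|\E[\Delta\,\varphi(x,y)\,ab]|\lesssim \eps M^2\|\varphi\|_{C^2}\|a\|_2\|b\|_2 .
\]
\end{lemma}

\begin{proof}
Multiply $\varphi$ by a smooth cutoff equal to $1$ on $[-M,M]^2$, and expand the product in a Fourier series on $[-2M,2M]^2$. Since $\sum_{k\in\mathbb Z^2}(1+|k|^2)^{-2}$ converges, Cauchy--Schwarz and Parseval bound the sum of the absolute values of the coefficients by $O(M^2\|\varphi\|_{C^2})$. Each exponential is the product of a function of $x$ and a function of $y$, both of modulus one. Apply (H1) to each term.
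\end{proof}

\section{The local maxima for rank $2$ matrices}

Throughout this section the data are $(\alpha,\eps)$-close to the model. We call them \emph{dense} if in addition $|\Delta|\le\eps$ entrywise. For a stationary point we put
\[
X=\E[\xi x],\qquad Y=\E[\eta y].
\]
From $\log(1+t)\le t$, (H1) and \eqref{eq:apriori}, we get
\begin{equation}\label{eq:gain}
L(P)\le\E[fxy]=XY+O(\eps).
\end{equation}

The plan is as follows. Proposition~\ref{prop:L2} shows that a stationary point for which $\E[fxy]$ is not tiny is close to $f^*$ in mean square. Proposition~\ref{prop:sup} improves this to every row and column. Proposition~\ref{prop:unique} shows that there is room for only one such point. Finally, Proposition~\ref{prop:dense} shows that for dense data every local maximum is of this kind.

\subsection{Locating the stationary points}

\begin{prop}\label{prop:L2}
There is an absolute constant $\omega_0\in(0,1)$ with the following property. At any stationary point with $\E[fxy]\ge\eps^{\omega_0}$, the pair $(x,y)$ can be scaled so that
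\[
\E[(y-\eta)\eta]=0,\qquad \|x-\xi\|_2+\|y-\eta\|_2\lesssim\eps^{1/10},\qquad \|x\|_\infty+\|y\|_\infty\lesssim1 .
\]
\end{prop}

\begin{proof}
Put $\gamma=\eps^{\omega_0}$. We write $A\preceq B$ if $A\lesssim\gamma^{-K}B$ for an absolute constant $K$ that does not depend on $\omega_0$.

By \eqref{eq:gain} we have $XY\ge\gamma/2$. Scale so that $\|x\|_1=\|y\|_1$ and $X,Y>0$. Then $\gamma\lesssim\|y\|_1^2\le2$. It follows that $\gamma\lesssim Y\lesssim1$, and by \eqref{eq:apriori} that
\[
M:=\max(1,\|x\|_\infty,\|y\|_\infty)\preceq1 .
\]

We first construct positive weights $w$ with $x\approx w\xi$. We have $\kappa_i\le M^2$. Since $f=PQ\le(1+M^2)Q$, we also have
\[
(1+M^2)\kappa_i\ge\E_j[fy^2]\ge\alpha\,\E y^2-|(\Delta y^2)_i| .
\]
Put $\kappa_0=\alpha\,\E y^2/(2+2M^2)$. By (H1) and Chebyshev's inequality, $\kappa_i\ge\kappa_0$ outside a set of rows of measure $\preceq\eps^2$. Define $w_i=Y/\max(\kappa_i,\kappa_0)$, so that $1\preceq w\preceq1$. Outside the exceptional set, \eqref{eq:row} gives $x-w\xi=(\Delta y)/\kappa$. Hence $\|x-w\xi\|_1\preceq\eps$.

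Next we imitate the proof of Proposition~\ref{prop:exact}. Since $\E[Qx\eta]=0$ and $\E_jQ=1$,
\[
\bigl|\E[Qwf^*]-\E w\bigr|=\bigl|\E[Q(w\xi-x)\eta]\bigr|\preceq\eps .
\]
The matrix $P$ may have zeros, but $Q\ge f/(P+\delta)$ for every $\delta\in(0,1)$. Extend $p\mapsto1/(p+\delta)$ from $p\ge0$ to a function on $\R$ of $C^2$ norm $O(\delta^{-3})$. As $wf^*=w+(w\xi)\eta$, Lemma~\ref{lem:schur} gives
\[
\Bigl|\E\Bigl[\frac{\Delta wf^*}{P+\delta}\Bigr]\Bigr|\preceq\eps\delta^{-3}.
\]
Using $\E_jf^*=\E_jP=1$, we conclude that
\[
\E\Bigl[w\,\frac{(f^*-P-\delta)^2}{P+\delta}\Bigr]
=\E\Bigl[\frac{w(f^*)^2}{P+\delta}\Bigr]-(1-\delta)\E w\ \preceq\ \delta+\eps\delta^{-3}.
\]
The choice $\delta=\eps^{1/4}$ yields $\|xy-\xi\eta\|_2^2\preceq\eps^{1/4}$. If $\omega_0$ is a small enough absolute constant, this means $\|xy-\xi\eta\|_2\lesssim\eps^{1/10}$.

Finally, rescale so that $Y=\E\eta^2$. Then
\[
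x-\xi=\frac{\E_j[(xy-\xi\eta)\eta]}{\E\eta^2},\qquad x(y-\eta)=(xy-\xi\eta)-(x-\xi)\eta .
\]
These identities give the two mean square bounds. In particular $\|x\|_1,\|y\|_1\gtrsim1$, and \eqref{eq:apriori} bounds the maximum norms.
\end{proof}

A few rows and columns could still be far from their true values and could support one another. We exclude this with the spectral bound (H1). Let $\mu_U$ be the smallest margin of $U$.

\begin{prop}\label{prop:sup}
There is a constant $C_1$, depending only on $\alpha$, with the following property. Suppose that the data are dense, or that $\eps\le\exp(-C_1\sqrt{\log(1/\mu_U)})$. Then the pair in Proposition~\ref{prop:L2} satisfies
\[
\|x-\xi\|_\infty+\|y-\eta\|_\infty\lesssim\eps^{1/20}.
\]
\end{prop}

\begin{proof}
Put $e=|x-\xi|$ and $e'=|y-\eta|$. Choose $\tau\gtrsim1$ so small that the intervals
\[
I=[\min\xi-2\tau,\ \max\xi+2\tau],\qquad I'=[\min\eta-2\tau,\ \max\eta+2\tau]
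\]
satisfy $1+zz'\ge\alpha/2$ for all $z\in I$ and $z'\in I'$. Let $S=\{i:x_i\notin I\}$ and $T=\{j:y_j\notin I'\}$. For every row $i$ and every $z\in I$, condition (H2) gives
\begin{equation}\label{eq:score}
\E_j\Bigl[\frac{f\eta}{1+z\eta}\Bigr]=(\xi_i-z)\,\E\Bigl[\frac{\eta^2}{1+z\eta}\Bigr]+O(\eps).
\end{equation}
The expectation on the right is $\gtrsim1$. We claim that
\begin{align}
\one_S&\lesssim\E_j[fe'],\label{eq:out}\\
e&\lesssim\eps+\E_j[fe']+\E_j[Q\one_T],\label{eq:err}
\end{align}
and that the same holds with rows and columns exchanged.

To prove \eqref{eq:out}, suppose that $x_i>\max\xi+2\tau$; the other case is symmetric. Put $z=\max\xi+\tau$. Since $P\ge0$, we have $1+zy\ge1-z/x_i\gtrsim1$. By \eqref{eq:stat},
\[
\E_j\Bigl[\frac{fy}{1+zy}\Bigr]=\E_j[Qy]+(x_i-z)\,\E_j\Bigl[\frac{Qy^2}{1+zy}\Bigr]\ge0 .
\]
On the other hand, \eqref{eq:score} is negative and bounded away from zero. The two expressions differ by $O(\E_j[fe'])$, which proves \eqref{eq:out}.

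For $i\in S$, inequality \eqref{eq:err} follows from \eqref{eq:out}, because $e\lesssim1$. Let $i\notin S$. For $j\notin T$ we have $Qy=fy/(1+x_iy)$, and for $j\in T$ we have $e'_j\ge2\tau$. In both cases
\[
\Bigl|Qy-\frac{f\eta}{1+x_i\eta}\Bigr|\lesssim fe'+Q\one_T .
\]
Average over $j$, and use $\E_j[Qy]=0$ and \eqref{eq:score} with $z=x_i$. This proves \eqref{eq:err}.

If the data are dense, then $\E_j[fe']\lesssim\|e'\|_1\lesssim\eps^{1/10}$, and likewise for columns. So $S$ and $T$ are empty by \eqref{eq:out}, and \eqref{eq:err} finishes the proof.

In general, put $G(t)=\|(e-t)_+\|_2+\|(e'-t)_+\|_2$. Suppose that $G(t)\le t$ and $\eps\le t\le c_0$, where $c_0\gtrsim1$ is small. From $e'\le t+(e'-t)_+$ and $f^*\le1/\alpha$, we get
\[
\E_j[fe']\lesssim t+|\Delta(e'-t)_+| .
\]
Since $t\le c_0$, inequality \eqref{eq:out} now gives $\one_S\lesssim|\Delta(e'-t)_+|$. By (H1) and symmetry,
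\[
\|\one_S\|_2+\|\one_T\|_2\lesssim\eps\,G(t).
\]
The operator $Q$ has norm at most one, because $Q\ge0$ and $\E_iQ=\E_jQ=1$. So \eqref{eq:err} provides a constant $K\ge2$, depending only on $\alpha$, such that
\begin{equation}\label{eq:cascade}
G(Kt)\le K\eps\,G(t).
\end{equation}
In particular $G(Kt)\le Kt$, and the estimate can be iterated.

Start from some $t_0\asymp\eps^{1/10}$ with $t_0\ge G(0)$, and apply \eqref{eq:cascade} $k=\lfloor\log(1/\eps)/(20\log K)\rfloor$ times. We reach $t=K^kt_0\lesssim\eps^{1/20}$ with $G(t)\le\eps^{k/2}t_0$. If $C_1$ is large, then $\eps^k\le\mu_U$. Every row and column has measure at least $\mu_U$, so
\[
e,\ e'\le t+\mu_U^{-1/2}G(t)\le t+t_0 .\qedhere
\]
\end{proof}

\subsection{Counting the local maxima}

\begin{prop}\label{prop:unique}
Under the hypotheses of Proposition~\ref{prop:sup}, there is exactly one stationary point with $\E[fxy]\ge\eps^{\omega_0}$. It is the unique mle, and its gain is $\gtrsim1$.
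\end{prop}

\begin{proof}
By (H2) and Pinsker's inequality, $L(f^*)=\E[f^*\log f^*]+O(\eps)\gtrsim1$. So every mle has gain $\gtrsim1$. By Lemma~\ref{lem:kkt} and \eqref{eq:gain}, it is a stationary point of the stated kind.

By Propositions \ref{prop:L2} and \ref{prop:sup}, all such points lie in the convex set of centered pairs $(x,y)$ that satisfy $\E[(y-\eta)\eta]=0$ and are within $O(\eps^{1/20})$ of $(\xi,\eta)$ in the maximum norm. On this set $P\ge\alpha/2$, so these points are critical points of $(x,y)\mapsto L(1+xy)$. It suffices to show that this function is strictly concave there.

Take a direction $(a,b)$ with $\E a=\E b=\E[b\eta]=0$. The second derivative is
\[
-\E\Bigl[\frac{fy^2a^2}{P^2}\Bigr]-\E\Bigl[\frac{fx^2b^2}{P^2}\Bigr]+2\,\E\Bigl[\frac{fab}{P^2}\Bigr].
\]
In the first two terms, replace $(x,y)$ by $(\xi,\eta)$, and then replace $f$ by $f^*$ using (H2). In the third, replace $f$ by $f^*$ using Lemma~\ref{lem:schur}, and then replace $P$ by $f^*$. The total error is $O(\eps^{1/20})(\|a\|_2^2+\|b\|_2^2)$. Since $1/f^*=1-\xi\eta/f^*$ and $\E[ab]=0$, what remains is
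\[
-\E\Bigl[\frac{(a\eta+\xi b)^2}{f^*}\Bigr]\le-\alpha\bigl(\E a^2\,\E\eta^2+\E\xi^2\,\E b^2\bigr).
\]
This dominates the error.
\end{proof}

\begin{prop}\label{prop:dense}
If the data are dense, then every local maximum satisfies $\E[fxy]\gtrsim1$.
\end{prop}

\begin{proof}
Here $f\ge\alpha/2$, so $P>0$ and $Q=f/P$. Put $\rho=\|x\|_2\|y\|_2$.

\emph{Step 1: $\rho\gtrsim1$.} Scale so that $\|x\|_2=\|y\|_2$. Call a row or column good if all its entries in $P$ are at least $\delta$. Every row attains its minimum in one of two fixed columns, where $y$ is largest or smallest. In each column $\E_i[f/P]=1$. Hence the rows that are not good have measure at most $4\delta/\alpha$, and the same is true of columns.

Let $a$ and $b$ be the restrictions of $\xi$ and $\eta$ to the good rows and columns, extended by zero. The second derivative of $\Lambda(1+(x+ta)(y+tb))$ at $t=0$ is
\[
-\E\Bigl[\frac{f(ay+xb)^2}{P^2}\Bigr]+2\,\E[(Q-1)ab].
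\]
The first term is $O(\rho/\delta^2)$. Also $\E|f-Q|=\E[Q|xy|]\le\rho$, by Cauchy--Schwarz and $\E_iQ=\E_jQ=1$. So the second term is $2\,\E\xi^2\,\E\eta^2+O(\delta+\eps+\rho)$. Fix a small $\delta\gtrsim1$. By Lemma~\ref{lem:kkt} the second derivative is nonpositive, which forces $\rho\gtrsim1$.

\emph{Step 2: $|Y|\gtrsim\|y\|_1$.} Cauchy--Schwarz and $\E_jP=1$ give $\kappa_i=\E_j[fy^2/P]\gtrsim\|y\|_1^2$. Equation \eqref{eq:row} reads $x_i\kappa_i=\xi_iY+O(\eps\|y\|_1)$. By \eqref{eq:apriori},
\[
\rho^2\le2\|x\|_\infty\|y\|_1\lesssim\frac{|Y|}{\|y\|_1}+\eps .
\]
The claim follows from Step 1. Changing signs if necessary, we may assume $Y>0$. Then
\begin{equation}\label{eq:sign}
x_i\kappa_i=Y(\xi_i+O(\eps)).
\end{equation}

\emph{Step 3: an approximate sum of squares.} Put $z_i=\E_j[Q\eta]$. Then $\E[xz]=0$, and \eqref{eq:chi} gives $\chi_i^2=\xi_iz_i+O(\eps)$. If $|\xi_i|\ge\sqrt\eps$, then $x_i$ has the sign of $\xi_i$ by \eqref{eq:sign}. Hence
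\[
x_iz_i=|x_i|\,\frac{\chi_i^2+O(\eps)}{|\xi_i|}.
\]
If $|\xi_i|<\sqrt\eps$, then $x_i^2\kappa_i\lesssim\sqrt\eps$ by \eqref{eq:sign} and \eqref{eq:apriori}. In this case
\[
|z_i|=\bigl|\E_j[f\eta]-x_i\E_j[Qy\eta]\bigr|\lesssim\sqrt\eps+(x_i^2\kappa_i)^{1/2}\lesssim\eps^{1/4},
\]
and so $\chi_i^2\lesssim\sqrt\eps$. In both cases $x_iz_i\ge|x_i|(\sqrt\alpha\,\chi_i^2-O(\eps^{1/4}))$. Therefore $\E[|x|\chi^2]\lesssim\eps^{1/4}\|x\|_1$. Since $\E_j|f-P|\le\chi_i$, we obtain
\begin{equation}\label{eq:weighted}
\E\bigl[\,|x|\,|xy-\xi\eta|\,\bigr]\lesssim\eps^{1/8}\|x\|_1 .
\end{equation}

\emph{Step 4: $y$ is spread out.} The set $T=\{j:|y_j|\ge\|y\|_2^2/(2\|y\|_1)\}$ carries at least half of $\E y^2$. By \eqref{eq:apriori},
\[
\E[x^2|y|\one_T]\ge\frac{\rho^2}{2\|y\|_\infty}\ge\frac{\rho^2\|x\|_1}{4}.
\]
By \eqref{eq:weighted}, the left side is $\lesssim(|T|+\eps^{1/8})\|x\|_1$. So $|T|\gtrsim1$. Markov's inequality gives $|T|\le2\|y\|_1^2/\|y\|_2^2$, and hence $|Y|\gtrsim\|y\|_1\gtrsim\|y\|_2$.

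By symmetry $|X|\gtrsim\|x\|_2$, so $|XY|\gtrsim\rho\gtrsim1$. Finally, $\E[fxy]=\E[x^2\kappa]\ge0$ by \eqref{eq:row}, and \eqref{eq:gain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:exact}. Part (2) follows from Lemma~\ref{lem:sample}(1) and Propositions \ref{prop:dense} and \ref{prop:unique}.

For part (3), apply Lemma~\ref{lem:sample}(2), which gives $\eps\asymp d^{-1/4}$ and $\mu_U\ge\mu/2$. If $C$ is large, then the hypothesis of Proposition~\ref{prop:sup} holds. Moreover, with $\omega=\omega_0/5$, the number $d^{-\omega}$ lies between $\eps^{\omega_0}$ and the gain of the mle. Now use \eqref{eq:gain} and Proposition~\ref{prop:unique}.
\end{proof}

\section{The EM algorithm}\label{s:EM}

In this section constants may depend on the data and on the orbit.

\subsection{The recursion}
A parameter consists of weights $\lambda_0,\lambda_1$ with sum one and of probability densities $a_0,a_1,b_0,b_1$. Its table is $P=\lambda_0a_0b_0+\lambda_1a_1b_1$. Let $\Theta_0$ be the set of strictly positive parameters. Put
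\[
A_k=\E_j[fb_k/P],\qquad B_k=\E_i[fa_k/P].
\]
The EM map $F$ of \cite{DLR,KRS} multiplies $\lambda_ka_k$ by $A_k$ and $\lambda_kb_k$ by $B_k$. We use the subscript $l$ for the $l$th iterate.

After one step, the parameter lies in the set $\Theta\subset\Theta_0$ on which $P$ has the margins of $U$. On $\Theta$ we use $\lambda=\lambda_1$, $s=\lambda a_1$ and $t=\lambda b_1$, so that $0<s,t<1$ and $\E s=\E t=\lambda$. With $v=\lambda(1-\lambda)$, we have
\[
P=1+xy,\qquad x=s-\lambda,\qquad y=(t-\lambda)/v .
\]
Put $g=A_1-A_0=\E_j[fy/P]$ and $h=B_1-B_0=\E_i[fx/P]/v$. Since $sA_1+(1-s)A_0=1$, we get $A_1=1+(1-s)g$ and $A_0=1-sg$, and similarly for $B_k$. So $F$ is given by
\begin{equation}\label{eq:EM}
s\mapsto s+s(1-s)g,\qquad t\mapsto t+t(1-t)h .
\end{equation}
The size of a step is measured by
\[
J=\sum_k\lambda_k\bigl(\E[a_k(A_k-1)^2]+\E[b_k(B_k-1)^2]\bigr).
\]
The proof of the next lemma is the \L ojasiewicz argument of \cite{AMA}, carried out in square root coordinates.

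\begin{lemma}\label{lem:converge}
Along any orbit, either $v_l\to0$ and $P_l\to1$, or the parameters converge to a point with $0<\lambda<1$. In the second case $\sum_l\sqrt{J_l}<\infty$, and the limit table is stationary.
\end{lemma}

\begin{proof}
We have $|s-\lambda|,|t-\lambda|=O(v)$, so $P-1=O(v)$. We may therefore assume that there is an accumulation point with $0<\lambda<1$.

The likelihood does not decrease along the orbit. Hence $P$ is bounded below on the support of $f$, and $A_k,B_k$ are bounded above. By Jensen's inequality, $L_{l+1}-L_l$ is at least the Kullback--Leibler divergence of the new joint distribution of $(i,j,k)$ from the old one. Marginalizing to $(i,k)$ bounds this divergence from below by $\sum_k\lambda_k\E[a_k(A_k\log A_k-A_k+1)]$, and similarly for $(j,k)$. Thus $L_{l+1}-L_l\ge cJ_l$, and $J_l\to0$.

Regard $\Lambda$ as a function of the unconstrained vector $z=(\sqrt{\lambda_k},\sqrt{a_k},\sqrt{b_k})$. It is analytic near the accumulation point $z^*$. Direct differentiation shows that $\|\nabla\Lambda(z_l)\|=O(\sqrt{J_l})$. Near $z^*$ both weights are bounded below, and so $\|z_{l+1}-z_l\|=O(\sqrt{J_l})$ as well.

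The \L ojasiewicz inequality gives $\beta\in(0,1)$ with $|\Lambda(z)-\Lambda(z^*)|^\beta=O(\|\nabla\Lambda(z)\|)$ near $z^*$. Put $L^*=\lim L_l$. Whenever $z_l$ is near $z^*$, we obtain
\[
(L^*-L_l)^{1-\beta}-(L^*-L_{l+1})^{1-\beta}\ge c\sqrt{J_l}.
\]
Summing, we see that an orbit which comes close enough to $z^*$ stays nearby, that $\sum\sqrt{J_l}<\infty$, and that $z_l\to z^*$.

Consider the limit. By \eqref{eq:EM}, we have $g_i=0$ if $0<s_i<1$, while $g_i\le0$ if $s_i=0$ and $g_i\ge0$ if $s_i=1$. The same holds for $h$. Evaluating $\E[(1-s)tf/P]$ by rows and by columns gives
\[
\lambda\,\E[(1-s)^2g]=-(1-\lambda)\,\E[t^2h].
\]
So there is a nonnegative matrix supported on $\{s=0\}\times\{t=1\}$ whose averages over these rows and columns are $-\lambda g_i$ and $(1-\lambda)h_j$. The table $P$ vanishes on this block. Add this matrix to $f/P$, together with the analogous matrix on $\{s=1\}\times\{t=0\}$. The result $Q$ satisfies $PQ=f$ and $\E_j[Qb_k]=\E_i[Qa_k]=1$ for $k=0,1$. These equations imply \eqref{eq:stat}.
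\end{proof}

Since the gain never decreases, this proves Theorem~\ref{thm:EM}(1).

\begin{rem}\label{rem:spectral}
In the setting of Theorem~\ref{thm:main}(3), a suitable start is easy to find. By (H1), the leading singular pair of $f-1$ is within $O(\eps)$ in mean square of a rescaling of $(\xi,\eta)$. Truncate it at a large constant and recenter it. This gives bounded $x,y$ with $\E[fxy]\gtrsim1$. The parameter $s=(1+\delta x)/2$, $t=(1+\delta y)/2$ has gain at least $\delta^2\E[fxy]-O(\delta^4)$. For a small constant $\delta$ this is $\gtrsim1$, so EM converges from there to the exact global maximum.
\end{rem}

\subsection{Almost every start}
Now let $f=1+\xi\eta>0$, with all $\xi_i$ and $\eta_j$ nonzero. This is the hypothesis of Theorem~\ref{thm:EM}(2). By Lemma~\ref{lem:converge} and Proposition~\ref{prop:exact}, every orbit has $P_l\to f$ or $P_l\to1$. We must show that the second alternative occurs only on a null set. The usual argument for avoiding saddle points \cite{LSJR} does not suffice, because an orbit might approach the boundary of $\Theta$.

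At the fixed point $s=t=\lambda$, the derivative of \eqref{eq:EM} is
\[
(\dot s,\dot t)\mapsto\bigl(\dot s+\xi\,\E[\eta\dot t\,],\ \dot t+\eta\,\E[\xi\dot s]\bigr).
\]
Its eigenvalues are $1$ and $1\pm\|\xi\|_2\|\eta\|_2$. They are nonzero, because positivity of $f$ gives
\[
\E\xi^2\,\E\eta^2\le\max\xi\cdot|\min\xi|\cdot\max\eta\cdot|\min\eta|<1 .
\]
Thus the analytic maps $F:\Theta\to\Theta$ and $F:\Theta_0\to\Theta$ are submersions almost everywhere, and preimages of null sets are null. We may therefore discard any finite initial part of an orbit.

\begin{lemma}\label{lem:interior}
The starts for which $P_l\to1$ and $v_l\not\to0$ form a null set.
\end{lemma}

\begin{proof}
Such an orbit converges to some $(s^*,t^*)$, and $L_l\le0$ for all $l$. One of $s^*,t^*$ is constant, and by symmetry we may assume that $t^*$ is. Then $y_l\to0$.

We claim that $0<s^*<1$. This is clear if $s^*$ is constant. Otherwise, for large $l$, the functions $\varphi_j(z)=\E_i[f\log(1+xz)]$ are uniformly strongly concave near $z=0$. As $\varphi_j'(y_j)=vh_j$, we get
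\[
0=\varphi_j(0)\le\varphi_j(y_j)-vh_jy_j-cy_j^2 .
\]
Averaging over $j$ and using $L_l\le0$ gives $\|y\|_2=O(\|h\|_2)=O(\sqrt J)$. Hence $g=O(\sqrt J)$ is summable along the orbit. By \eqref{eq:EM}, neither $s_i$ nor $1-s_i$ tends to zero.

So the limit is a fixed point in $\Theta$, with coordinates $(x^*,0)$. The second derivative of $L$ there in the direction $(\xi,\delta\eta)$ is
\[
2\delta\,\E\xi^2\,\E\eta^2-\delta^2\,\E[f(x^*\eta)^2],
\]
which is positive for small $\delta>0$. At an interior fixed point, the derivative of the EM map is $I+G^{-1}H$, where $H$ is the Hessian of $L$ and $G$ is the positive definite information matrix of the completed data \cite[Theorem 4]{DLR}. So $DF$ has an eigenvalue greater than one. The eigenvector lies in the image of $DF$, and is therefore tangent to $\Theta$.

Split the tangent space into the expanding subspace and its invariant complement. Near the fixed point, a difference of two points lying in a narrow cone about the expanding subspace stays in that cone under $F$ and grows geometrically. Hence, for a small closed neighborhood, the set of points whose orbits stay in it meets each line parallel to the eigenvector at most once. By Fubini's theorem this set is null. Countably many such neighborhoods cover all the fixed points in question.
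\end{proof}

It remains to treat orbits along which one class disappears. The limiting dynamics below also appears, for binary variables, in \cite{ZPT}.

\begin{lemma}\label{lem:vanish}
The starts for which $v_l\to0$ form a null set.
\end{lemma}

\begin{proof}
A step multiplies each weight by a bounded factor. So $\lambda_l\to0$ or $\lambda_l\to1$, and by symmetry we may assume the former. Use the coordinates $\theta=(\lambda,a,b)$, where $a=a_1$ and $b=b_1$. Put
\[
X=\E[\xi a],\qquad Y=\E[\eta b],\qquad Z=\E[fab]=1+XY>0 .
\]
Since $P=1+\lambda(a-1)(b-1)/(1-\lambda)$, the map $F$ extends analytically to a neighborhood of the compact set where $\lambda=0$ and $a,b$ are arbitrary densities. Writing primes for images under $F$, we have
\begin{equation}\label{eq:limit}
\lambda'=\lambda(Z+O(\lambda)),\qquad a'=\frac{a(1+\xi Y)}Z+O(\lambda),\qquad b'=\frac{b(1+\eta X)}Z+O(\lambda).
\end{equation}

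We first show that $X_l,Y_l\to0$. At $\lambda=0$, the densities $a',b'$ are the margins of $fab/Z$. Jensen's inequality gives
\[
\log Z'-\log Z\ge\E[a'\log(a'/a)]+\E[b'\log(b'/b)].
\]
So $Z$ increases strictly, except at fixed points. Because all $\xi_i$ and $\eta_j$ are nonzero, at a fixed point $(X,Y)$ is either $(0,0)$ or one of the pairs $(\xi_i,\eta_j)$.

Let $\gamma$ be different from the finitely many corresponding values of $Z$. The compact set $\{\lambda=0,\ Z\ge\gamma\}$ is mapped into $\{Z>\gamma\}$. So for large $l$, the inequality $Z_l\ge\gamma$ implies $Z_{l+1}\ge\gamma$. It follows that $Z_l$ converges, that every accumulation point of the orbit is fixed, and that the steps tend to zero. Hence $(X_l,Y_l)$ converges to one of the pairs above. Suppose that $Y^*=\lim Y_l$ is nonzero, and choose $i$ with $\xi_iY^*>0$. Then each step multiplies $s_i$ by $1+\xi_iY^*+o(1)$, which is impossible as $s_i<1$.

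So the orbit approaches the compact set of fixed points $K=\{\lambda=X=Y=0\}$. By \eqref{eq:limit}, at a point of $K$ the derivative $DF$ satisfies
\begin{gather*}
\dot\lambda'=\dot\lambda,\qquad \|\dot\theta'-\dot\theta\|=O(|\dot X|+|\dot Y|+|\dot\lambda|),\\
\dot X'=\dot X+\E[a\xi^2]\,\dot Y+O(|\dot\lambda|),\qquad
\dot Y'=\dot Y+\E[b\eta^2]\,\dot X+O(|\dot\lambda|).
\end{gather*}
Both $\E[a\xi^2]$ and $\E[b\eta^2]$ are at least $c:=\min_{i,j}(1,\xi_i^2,\eta_j^2)>0$. Let $D$ and $\bar D$ be the smaller and the larger of $\dot X$ and $\dot Y$. For large $M$, the cone
\[
\mathcal C=\{\dot\theta:\ D>0,\ \ |\dot\lambda|\le D/M,\ \ \|\dot\theta\|\le MD\}
\]
contains $(0,\xi,\eta)$. On this cone
\[
D'\ge D+c\bar D/2,\qquad \|\dot\theta'\|\le MD+O(\bar D),
\]
where the implied constant does not depend on $M$. So for large $M$ the derivative maps $\mathcal C$ into its interior, uniformly on $K$. By continuity there is $\delta_0>0$ with the following property. If two points are within $\delta_0$ of $K$ and of each other, and their difference lies in $\mathcal C$, then so does the difference of their images, and $D$ grows by a factor of at least $1+c/4$.

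Let $W$ be the closed set of points whose whole forward orbit stays within $\delta_1$ of $K$. Suppose that two points of $W$ differ by a vector of $\mathcal C$. Along their orbits $D=O(\delta_1)$. So as long as the difference lies in $\mathcal C$, its norm is $O(M\delta_1)$, which is less than $\delta_0$ for small $\delta_1$. By induction the difference stays in $\mathcal C$ and $D$ grows geometrically, a contradiction. Thus $W$ meets each line parallel to $(0,\xi,\eta)$ at most once, and $W$ is null. Every orbit under consideration eventually enters $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EM}(2)]
Lemmas \ref{lem:interior} and \ref{lem:vanish} give the statement for $U=P^*$. Fix a start outside the exceptional set. After some number $l$ of steps, its gain for the data $P^*$ is positive, say $2\gamma$.

The empirical tables converge to $P^*$ almost surely, and the $l$th iterate depends continuously on the data. So for large $N$, the $l$th iterate for the sample has gain at least $\gamma$, and $\gamma\ge(N\mu)^{-\omega}$. By the Borel--Cantelli lemma, the event in Theorem~\ref{thm:main}(3) almost surely holds for all large $N$. Now apply part (1).
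\end{proof}

\section{Three or more classes}\label{s:three}

With two classes, equation \eqref{eq:row} fixes the signs of $x$. With three, the first two classes can be arranged so that the third is seen through nearly diagonal weights, and then its signs can be chosen independently in different blocks. Nearly diagonal weights were used in \cite{YZLS} to produce exponentially many spurious solutions in rank-one matrix completion. Here the likelihood itself supplies such weights. In this section we work with matrices rather than densities.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $\tau=1/(100q^2)$, and define a $q\times q$ matrix $b$ by
\[
b_{ij}=\tau^{i-j}+\tau^{j-i}+\one_{\{i=j\le r-3\}} .
\]
It has rank $r-1$, as one sees from the Schur complement of its last $2\times2$ block. Moreover $b_{ii}\le3$, and $b_{ij}\ge1/\tau$ for $i\ne j$.

Index the rows of a $2q\times2q$ matrix by $(i,\sigma)$ and the columns by $(j,\sigma')$, where $\sigma,\sigma'=\pm1$. For $e\in\{\pm1\}^q$, let $P_e$ have entries
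\[
b_{ij}+\eps\,\sigma\sigma'e_ie_j .
\]
All $P_e$ have the same total mass, and we rescale the model to have this mass. Below, $\eps$ is small and the constants depend on $q$. The identity
\[
zz'^T+\eps\,ww^T=\tfrac12(z+\sqrt\eps w)(z'+\sqrt\eps w)^T+\tfrac12(z-\sqrt\eps w)(z'-\sqrt\eps w)^T
\]
can be applied to the positive rank-one summand $\tau^{i-j}$, with $w_{(i,\sigma)}=\sigma e_i$. It shows that $P_e$ is a sum of $r$ nonnegative matrices of rank one. Take $U=P_{(1,\dots,1)}$.

Let $\mathcal V$ be either the mixture model or the set of tables of rank at most $r$. Maximizing the likelihood on $\mathcal V$ means minimizing $D(P)=\sum(u\log(u/p)-u+p)$. Consider the compact set
\[
\mathcal S=\{P\in\mathcal V:\ D(P)\le\eps^2/10\}.
\]
Whenever $P=U+O(\eps)$, and in particular on $\mathcal S$, we have
\begin{equation}\label{eq:quad}
D(P)=\sum\frac{(u-p)^2}{2b_{ij}}+O(\eps^3).
\end{equation}
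Hence $D(P_e)\le8q^2\tau\eps^2+O(\eps^3)<\eps^2/10$ for every $e$.

For $P\in\mathcal S$, define the $q\times q$ matrix
\[
A_{ij}=\frac1{4\eps}\sum_{\sigma,\sigma'}\sigma\sigma'\,p_{(i,\sigma)(j,\sigma')} .
\]
It is bounded. By \eqref{eq:quad} and Cauchy--Schwarz, $2(1-A_{ii})^2/b_{ii}\le1/10+O(\eps)$, so $A_{ii}\ge1/2$. In an orthonormal basis of vectors that are even or odd in $\sigma$, the matrix $P$ becomes
\[
\begin{bmatrix}2b+O(\eps)&O(\eps)\\ O(\eps)&2\eps A\end{bmatrix}.
\]
Combine an invertible submatrix of $b$ of size $r-1$ with any $2\times2$ submatrix of $A$. The resulting minor of size $r+1$ vanishes. Taking a Schur complement, we find that every $2\times2$ minor of $A$ is $O(\eps)$. Therefore
\[
A_{ij}A_{ji}\ge A_{ii}A_{jj}-O(\eps)>0 .
\]
So no entry of $A$ vanishes on $\mathcal S$, and the sign pattern of $A$ divides $\mathcal S$ into pieces that are open and closed in $\mathcal S$.

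For $P_e$ we have $A=ee^T$, which gives $2^{q-1}$ different patterns. On each of the corresponding pieces, the minimum of $D$ is less than $\eps^2/10$. It is therefore attained in the interior of the piece relative to $\mathcal V$, at a local maximum of the likelihood. A small change of the data changes $D$ uniformly little on $\mathcal S$, so each piece still contains a local maximum.
\end{proof}

For the data $U$ itself, the only global maximum is $U$. All the other local maxima are spurious.

\section{Conclusion and additional questions}

The ML degree of $\M_{mn}$ measures the cost of solving the likelihood equations. We have shown that, when the model is correct, it does not measure the difficulty of maximizing the likelihood. There is a single local maximum, and EM finds it. From three classes on, even exact data can have exponentially many local maxima.

Several questions are not settled here. For sparse samples, Theorem~\ref{thm:main}(3) does not exclude local maxima with gain below $d^{-\omega}$. Do they exist? One would also like to replace $\exp(C\sqrt{\log(1/\mu)})$ by $C\log(1/\mu)$.

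Theorem~\ref{thm:EM}(2) keeps the size of the table fixed and gives no bound on the number of iterations. Does EM from a random start succeed with $n^{1+o(1)}$ samples, as it does from the start in Remark~\ref{rem:spectral}?

Finally, our arguments use that there are two observed variables, because the sum of squares in Proposition~\ref{prop:exact} comes from rescaling one row at a time. For three or more observed variables and two classes, we do not know whether exact data always have a unique local maximum.

\end{document}
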